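\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ind}[1]{\mathbf{1}\left\{#1\right\}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\miss}{\mathrm{miss}}
\newcommand{\Order}{\textnormal{\textsc{Order}}}
\newcommand{\Select}{\textnormal{\textsc{Select}}}

\allowdisplaybreaks

\title{Tight Privacy--Approximation Tradeoffs for\\ Vertex Cover and Hitting Set}
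\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study $d$-Hitting Set under $\eps$-differential privacy ($\eps$-DP) in the implicit representation framework of Gupta et al.\ (SODA 2010): a private encoder publishes a permutation of the vertices, and each edge selects its first vertex. Kamath, Kumar, and Manurangsi (2026) gave a fixed-parameter tractable encoder with approximation ratio $1+O(\log(d+1/\eps)/\eps)$, proved a lower bound of $1+\Omega(e^{-\eps})$, and asked to close the gap.

We close it for all $d\ge 2$ and all $\eps>0$. Up to absolute constant factors, the optimal ratio exceeds one by $(\ln d)/\eps$ for $\eps\le 1$, by $\ln(2d/\eps)/\eps$ for $1<\eps\le d$, and by $e^{-\eps/d}/d$ for $\eps>d$. In particular, it is $1+\Theta(e^{-\eps/2})$ for Vertex Cover when $\eps\ge1$, so neither earlier bound is tight. Our encoder is also fixed-parameter tractable.

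We further prove two lower bounds for arbitrary representations. Unconditionally, our tradeoff is optimal among all decoders of constant radius when $\eps\ge d$. Under a non-uniform Satisfiability Hypothesis, for all constants $\eps,\eta>0$, no scheme with a polynomial-time decoder approximates Vertex Cover within $1+2^{-(\log n)^{\eta}}$.
\end{abstract}

\section{Introduction}

The edges of a graph often record private facts, such as who has been in contact with whom. Differential Privacy (DP) limits what the output of an algorithm can reveal about any one of them.

\begin{definition}[Differential Privacy \cite{DMNS06}]
A randomized algorithm $\cM$ is \emph{$(\eps,\delta)$-DP} if $\Pr[\cM(G)\in\mathcal S]\le e^{\eps}\Pr[\cM(G')\in\mathcal S]+\delta$ for every set $\mathcal S$ of outputs and all neighboring inputs $G,G'$. It is \emph{$\eps$-DP} if this holds with $\delta=0$.
\end{definition}

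Covering problems do not fit this definition directly, because a published vertex cover certifies that no edge joins two vertices outside it. Gupta, Ligett, McSherry, Roth, and Talwar \cite{GLMRT10} therefore publish an \emph{implicit representation} of the cover, namely a permutation of the vertices from which each edge selects its earlier endpoint. They obtain the ratio $2+O(1/\eps)$ in polynomial time, and a lower bound of $\Omega(1/\eps)$ for $\eps\le1$. Similar representations are used for set cover and its variants \cite{GLMRT10,LNV22,GKKMS24}.

Kamath, Kumar, and Manurangsi \cite{KKM26} recently allowed the encoder to run in fixed-parameter tractable (FPT) time. For $d$-Hitting Set with optimum at most $k$, they obtain the ratio $1+O(\log(d+1/\eps)/\eps)$ in time $(d+1/\eps)^{O(k)}n^{O(1)}$. They also show that permutations cannot do better than $1+\Omega(e^{-\eps})$. Their first open question \cite[Section~6]{KKM26} has two parts: to close the gap between $1/\eps$ and $e^{-\eps}$, and to decide whether another representation gives exact solutions when $\eps$ is a large constant. The same gap between $1/\eps$ and $e^{-\eps}$ appears for Independent Set \cite{KKM26} and for Max-CSPs \cite{DLMRVZ26}.

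\subsection{Our Contributions}

For an integer $d\ge2$ and a real $\eps>0$, define
\[
\Phi(d,\eps):=\begin{cases}
(\ln d)/\eps & \text{if } \eps\le 1,\\
\ln(2d/\eps)/\eps & \text{if } 1<\eps\le d,\\
e^{-\eps/d}/d & \text{if } \eps>d.
\end{cases}
\]
\begin{itemize}[nosep]
\item \textbf{The Optimal Tradeoff:} The best ratio for $d$-Hitting Set in the permutation representation is $1+\Theta(\Phi(d,\eps))$, with absolute constants, and an FPT encoder attains it (Theorems~\ref{thm:main} and~\ref{thm:perm-lb}). We also close the gap for Independent Set on sparse graphs (Theorem~\ref{thm:is}).
\item \textbf{Other Representations:} For $\eps\ge d$, no representation improves on this tradeoff if the decoder has constant radius (Theorem~\ref{thm:local}). For general polynomial-time decoders, we conditionally rule out exact and nearly exact schemes for every constant $\eps$ (Theorem~\ref{thm:comp}).
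\end{itemize}

\subsubsection{Implicit Representation Model}

We use the model of \cite{KKM26}. The input is a hypergraph $G=(V,E)$ with a public vertex set. Two inputs are neighbors if one is obtained from the other by adding an edge.

\begin{definition}[Implicit Representation Scheme \cite{KKM26}]
A \emph{scheme} is a pair $(\cE,\cD)$. The \emph{encoder} $\cE$ maps $G$ and a public integer $k\ge1$ to a random representation $C$. The \emph{decoder} $\cD$ maps $(G,C)$ to a feasible solution for $G$. The scheme is $\eps$-DP if $\cE(\cdot\,;k)$ is $\eps$-DP for every $k$.
\end{definition}

Privacy is required on all inputs. Utility is required only when $k$ is a valid bound on the optimum.

\subsubsection{Upper Bounds}

\paragraph{Vertex Cover and $d$-Hitting Set.}
The encoder of \cite{KKM26} generates an optimal permutation with probability $(d+1/\eps)^{-O(k)}$ and amplifies this by private selection. Its error is the logarithm of the inverse of this probability, divided by $\eps$. We instead spend most of the privacy budget on generating a good candidate.

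Each vertex receives a random non-negative integer weight, which is usually one when $\eps$ is large. We find the set $S$ that minimizes its weight plus the number of edges it misses. The effect of adding an edge can be undone by raising at most $d$ weights, and the effect of removing one by lowering a single weight. It therefore suffices to raise a weight with probability about $e^{-\eps/d}$, and to set it to zero with probability about $e^{-\eps}$. This step is a discrete form of objective perturbation \cite{CMS11}. The idea of proving privacy by shifting the noise in favor of the output is from \cite{NRW19} and from work on private cuts \cite{DMN23,CDFZ24}.

Three difficulties remain.
\begin{itemize}[nosep]
\item The set $S$ contains all vertices of weight zero. These form a constant fraction of $V$, while the optimum may be tiny. We order $S$ by a continuous-time version of the sampler of \cite{GLMRT10}, and use two more shifting arguments to show that the decoder selects few of them.
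\item Perturbation alone does not give the right dependence on $d$. We tilt the weight distribution by the perturbed optimum, in the spirit of the exponential mechanism \cite{MT07}. The normalizing constant of this tilt has low sensitivity. This avoids the usual doubling of $\eps$ in private selection, which would spoil the exponent.
\item The encoder must be private and fast even when the optimum is much larger than $k$. We achieve this by giving a small amount of mass to certain locally optimal sets, which can be sampled exactly by random branching.
\end{itemize}

\paragraph{Independent Set.}
A simpler perturbation improves the ratio $1-O(1/\eps)$ of \cite{KKM26} on graphs of bounded degeneracy to $1-O(e^{-\eps})$. This matches their lower bound for the same representation.

\subsubsection{Lower Bounds}

\paragraph{Representation-Dependent Lower Bounds.}
As in \cite{GLMRT10,KKM26}, we use packing arguments \cite{HT10}. The main instance is a complete $d$-uniform hypergraph with one edge removed. The missing edge determines the last $d$ vertices of every optimal permutation, which explains the exponent $\eps/d$.

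\paragraph{Representation-Independent Lower Bounds.}
Local decoders were proposed in \cite[Section~6]{KKM26}. We handle them by attaching paths that make distant vertices depend on the missing edge.

For subexponential-time decoders, \cite{KKM26} prove a constant gap for sufficiently small $\eps$, assuming Gap-ETH with advice. The subexponential algorithms for 3SAT announced in October 2026 (see \cite{MIT26}) refute that assumption. We use a weaker one that is consistent with these algorithms. Our proof builds on the conversion of privacy into advice from \cite{KKM26}. To reach every $\eps$, we encode many bits of a formula in each missing edge and apply group privacy to only one component of the input. The gap that we obtain is subconstant. We do not prove a constant gap for general polynomial-time decoders.

\section{Preliminaries}

We take $V=[n]:=\{1,\dots,n\}$ and write $N$ for the size of the input. Let $x_+:=\max\{x,0\}$, and let $\mathbf 1_e$ be the indicator vector of $e\subseteq V$. We write $S+z$, $S-z$, $G+e$, and $G-e$ for adding or removing one vertex or edge. The logarithm $\log$ has base two. Running times count real arithmetic and draws from standard distributions as single steps.

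\subsection{Differential Privacy}

We use three standard facts. Privacy parameters add under adaptive composition. Post-processing preserves privacy. Finally, if two inputs differ in $r$ edges, the probabilities that an $\eps$-DP algorithm assigns to an event differ by a factor of at most $e^{\eps r}$ (\emph{group privacy}).

We also use the random stopping technique of Liu and Talwar \cite{LT19}, in the following form. A \emph{trial} is a randomized procedure that returns each element $x$ of a finite set with some probability $W(x)$, and otherwise fails. Let $|W|:=\sum_xW(x)$ be its success probability.

\begin{lemma}\label{lem:select}
For $\theta,\zeta\in(0,1)$, there is a procedure $\Select_{\theta,\zeta}$ that runs a given trial at most $R:=\lceil\theta^{-1}\log(2/(\zeta\theta))\rceil$ times and returns an element $x$ or a symbol $\bot$, with
\[
\Pr[x]\in[1-\zeta,1]\cdot\frac{W(x)}{\theta+|W|},\qquad
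\Pr[\bot]\in[1,1+\zeta]\cdot\frac{\theta}{\theta+|W|}.
\]
\end{lemma}

\begin{proof}
In each of $R$ rounds, return $\bot$ with probability $\theta/(1+\theta)$; otherwise run the trial and return its result if it succeeds. If no round returns, return $\bot$. This last event has probability $\xi=((1-|W|)/(1+\theta))^R\le2^{-\theta R}\le\zeta\theta/2$. Summing a geometric series gives $\Pr[x]=(1-\xi)W(x)/(\theta+|W|)$ and $\Pr[\bot]=(1-\xi)\theta/(\theta+|W|)+\xi$. The bounds follow because $\theta/2\le\theta/(\theta+|W|)\le1$.
\end{proof}

\subsection{Problem Definitions}

In \emph{$d$-Hitting Set}, the edges are non-empty sets of at most $d$ vertices, and $\opt(G)$ is the minimum size of a set that meets every edge. \emph{Vertex Cover} is the case of graphs. A scheme has \emph{ratio} $\alpha$ if the expected size of the decoded solution is at most $\alpha k$ whenever $\opt(G)\le k$. For \emph{Independent Set}, both inequalities are reversed.

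\begin{definition}[Permutation Representation \cite{GLMRT10}]
The representation is a permutation $\pi$ of $V$, and the decoder selects the first vertex of every edge. We write $\cost_G(\pi)$ for the number of distinct selected vertices.
\end{definition}

Adding an edge increases each of $\opt(G)$ and $\cost_G(\pi)$ by zero or one.

For $S\subseteq V$, let $\miss_G(S)$ be the number of edges disjoint from $S$. An edge $e$ is a \emph{witness} for $v\in S$ if $e\cap S=\{v\}$. A vertex of $S$ is \emph{essential} in $S$ if it has a witness, and \emph{redundant} in $S$ otherwise.

\subsection{The Satisfiability Hypothesis with Advice}

The following is a non-uniform version of the Satisfiability Hypothesis (SH) of Stearns and Hunt \cite{SH90}; see \cite{MIT26} for the current status of SH. It is used only in Section~\ref{sec:comp}.

\begin{assumption}[SH with Advice]\label{as:sh}
There is no $\delta>0$ for which satisfiability of 3-CNF formulas of bit length $L$ can be decided with time and advice length $O(2^{L^{1-\delta}})$, where the advice depends only on $L$.
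\end{assumption}

\section{Algorithms}

\subsection{Vertex Cover and $d$-Hitting Set}

Our main result is the following. Its guarantee is relative to $\opt(G)$, so overestimating $k$ affects only the running time.

\begin{theorem}\label{thm:main}
For every $d\ge2$ and $\eps>0$, there is an $\eps$-DP encoder for $d$-Hitting Set in the permutation representation whose output $\pi$ satisfies
\[
\E[\cost_G(\pi)]\le\bigl(1+O(\Phi(d,\eps))\bigr)\cdot\opt(G)\qquad\text{whenever }\opt(G)\le k.
\]
On every input, its worst-case running time is $d^{O(k)}\cdot(N+1/\eps+e^{\eps/d})^{O(1)}$. All hidden constants are absolute.
\end{theorem}

Throughout this subsection, let $D:=d+1$. We first analyze an ordering procedure, which already suffices when $\eps<20\ln D$. We then treat larger $\eps$.

\subsubsection{Ordering a Given Set}

Algorithm~\ref{alg:order} is a continuous-time version of the noisy degree sampler of \cite{GLMRT10}, restricted to a set $S$. Continuous time lets us couple its runs on $S$ and on $S+z$.

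\begin{algorithm}[H]
\caption{$\Order_\beta(G,S)$}
\label{alg:order}
\begin{algorithmic}[1]
\REQUIRE Hypergraph $G=(V,E)$, set $S\subseteq V$, parameter $\beta>0$. Let $\lambda:=\beta/d$.
\STATE Give each $v\in S$ a \emph{vertex clock}, which rings at an exponential time of rate $1$.
\STATE Give each pair $(e,v)$ with $e\in E$ and $v\in e\cap S$ an \emph{edge clock}, which is a Poisson process of rate $\lambda$ on $[0,1]$. All clocks are independent.
\STATE Let time run from $0$, and call an edge \emph{live} while none of its vertices has been placed. Place $v\in S$ at the first time when its vertex clock rings, or a clock $(e,v)$ with $e$ live rings.
\RETURN the vertices of $S$ in order of placement, followed by $V\setminus S$ in increasing order.
\end{algorithmic}
\end{algorithm}

Only the first ring of each clock matters, so this takes polynomial time. Let $\deg_s(v)$ be the number of live edges containing $v$ at time $s$, and let $m_s$ be the number of live edges that meet $S$. An unplaced vertex $v\in S$ is placed at rate $1+\lambda\ind{s\le1}\deg_s(v)$. The decoder selects $v$ exactly when its degree is positive just before it is placed. Hence
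\begin{equation}\label{eq:rate}
\text{a vertex $v\in S$ is selected at rate at most }(1+\lambda)\deg_s(v).
\end{equation}
For fixed $G$ and $\beta$, let $c(S)$ be the expected cost of $\Order_\beta(G,S)$. If $z\notin S$ is redundant in $S+z$, let $a(S,z)$ be the probability that $z$ is selected under $\Order_\beta(G,S+z)$. For all other $z$, let $a(S,z):=0$.

\begin{lemma}\label{lem:order}
The following hold for every $S\subseteq V$.
\begin{enumerate}[(i),nosep]
\item $\Order_\beta(\cdot,S)$ is $\beta$-DP.
\item $\sum_z a(S,z)\le 2d(1+d/\beta)\cdot c(S)$.
\item If $\pi\sim\Order_\beta(G,V)$, then $\E[e^{-\beta\,\cost_G(\pi)}]\ge(2Ae^\beta)^{-\opt(G)}$, where $A:=1+d^2(1+\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given distinct placement times $(\tau_v)_{v\in S}$, let $\tau_e:=\min_{v\in e\cap S}\tau_v$ for each edge that meets $S$. Let $n_v$ be the number of edges whose first placed vertex is $v$. The density of the placement times is the product of the rates at the jumps, times the exponential of minus the integrated total rate:
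\[
\prod_{v\in S}\bigl(1+\lambda\ind{\tau_v\le1}n_v\bigr)\cdot
\exp\Bigl(-\sum_{v\in S}\tau_v-\lambda\sum_{e:\,e\cap S\ne\emptyset}|e\cap S|\min\{1,\tau_e\}\Bigr).
\]
Adding an edge multiplies the product by a factor in $[1,1+\lambda]$ and the exponential by a factor in $[e^{-\lambda d},1]$. The density thus changes by a factor in $[e^{-\beta},e^\beta]$.

(ii) Run the process on $S$ and on $S+z$ with the same clocks for the vertices of $S$. The two runs agree until $z$ is placed. By \eqref{eq:rate}, $a(S,z)\le(1+\lambda)\int_0^\infty\E[\deg_s(z)]\,ds$, where the degree now refers to the run on $S$. If $z$ is redundant in $S+z$, every edge containing $z$ meets $S$. Summing over such $z$ gives
\[
\sum_z a(S,z)\le(1+\lambda)d\int_0^\infty\E[m_s]\,ds.
\]
During $[0,1]$, edge clocks place vertices at rate at least $\lambda m_s$, and all these vertices are selected. Thus $\int_0^1\E[m_s]\,ds\le c(S)/\lambda$. Since $m_s$ is non-increasing, we also have $\E[m_1]\le c(S)/\lambda$. A live edge that meets $S$ dies at rate at least one, so $\E[m_s]\le e^{1-s}\E[m_1]$ for $s\ge1$. Hence $\int_0^\infty\E[m_s]\,ds\le2c(S)/\lambda$, which gives (ii).

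(iii) Let $T$ be a hitting set of size $h=\opt(G)$. With probability $(1-1/e)^h\ge2^{-h}$, all vertex clocks of $T$ ring by time $1$. Condition on any such values of these clocks. Then no edge is live after time $1$.

Let $Y_s\le h$ count the vertices of $T$ placed by edge clocks up to time $s$, and let $B_s$ count the vertices outside $T$ selected up to time $s$. For $s\le1$, the count $Y_s$ increases at rate at least $\lambda m_s$. By \eqref{eq:rate}, $B_s$ increases at rate at most $(1+\lambda)dm_s$. The bounded process $X_s:=A^{Y_s}e^{-\beta B_s}$ therefore has drift at least
\[
X_sm_s\bigl((A-1)\lambda-\beta(1+\lambda)d\bigr)=0.
\]
So $\E[X_1]\ge1$, and $\E[e^{-\beta B_1}]\ge A^{-h}$. As $\cost_G(\pi)\le h+B_1$, removing the conditioning gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\eps<20\ln D$]
Let $\beta:=\eps/5$. A trial draws $\pi\sim\Order_\beta(G,V)$ and returns it with probability $e^{-\beta\,\cost_G(\pi)}$. The encoder runs $\Select_{\theta,\zeta}$ with $\theta:=(2Ae^\beta)^{-k}/(2n)$ and $\zeta:=1-e^{-\beta}$, and replaces $\bot$ by a fixed permutation. Since $2Ae^\beta=d^{O(1)}$, the running time is as claimed.

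\textbf{Privacy:} Between neighbors, each $W(\pi)$ changes by a factor of at most $e^{2\beta}$, by Lemma~\ref{lem:order}(i). So does $\theta+|W|$. By Lemma~\ref{lem:select}, each output probability changes by a factor of at most $e^{4\beta}/(1-\zeta)=e^\eps$.

\textbf{Utility:} We may assume $1\le h:=\opt(G)\le k$. Since $\sum_\pi W(\pi)e^{\beta\,\cost_G(\pi)}=1$, Jensen's inequality bounds the mean cost under $W/|W|$ by $\beta^{-1}\ln(1/|W|)$. By Lemmas~\ref{lem:select} and~\ref{lem:order}(iii), the expected cost of the output is at most
\[
\frac1\beta\ln\frac1{|W|}+\frac{2\theta n}{|W|}\le h+\frac{h\ln(2A)}{\beta}+1=\Bigl(1+O\Bigl(\frac{\ln d}{\eps}\Bigr)\Bigr)h.
\]
It remains to check that $(\ln d)/\eps=O(\Phi(d,\eps))$. This is immediate for $\eps\le\sqrt d$. If $\sqrt d<\eps<20\ln D$, then $d$ and $\eps$ are bounded, and both sides are $\Theta(1)$.
\end{proof}

\subsubsection{The Perturbed Objective}

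From now on, assume $\eps\ge20\ln D$. Set
\[
\beta:=\min\{\eps/10,\,2d\},\quad
\rho:=e^{-(\eps-7\beta)/d},\quad
p:=e^{-(\eps-4\beta)},\quad
\sigma:=(1-p)(1-\rho),\quad
\gamma:=\frac1\beta\ln\frac1\sigma.
\]
We have $\beta\ge2\ln D$ and $\eps-7\beta\ge1$, and the latter gives $1-\rho\ge1-e^{-1/d}\ge1/D$. Consequently,
\begin{equation}\label{eq:params}
e^\beta\ge D^2\ge9,\qquad p=\rho^de^{-3\beta}\le\tfrac12,\qquad \sigma\ge\frac1{2D},\qquad \frac\rho\beta\le\gamma\le\frac2\beta\ln\frac1{1-\rho}.
\end{equation}
If $\eps\ge20d$, then $\beta=2d$ and $\rho=e^{14-\eps/d}\le e^{-6}$, so $\gamma=O(e^{-\eps/d}/d)$. Otherwise $\beta=\eps/10$ and $1/(1-\rho)\le1+4d/\eps$, so $\gamma\le20\ln(1+4d/\eps)/\eps$. In both cases,
\begin{equation}\label{eq:gamma}
\gamma=O(\Phi(d,\eps)).
\end{equation}

Let $P$ be the distribution of a weight vector $w\in\Z_{\ge0}^V$ with independent coordinates, where
\[
\Pr[w_v=0]=p,\qquad\Pr[w_v=j]=\sigma\rho^{j-1}\quad(j\ge1).
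\]
Define the perturbed objective
\[
F_{G,w}(S):=\sum_{v\in S}w_v+\miss_G(S).
\]
Let $F^*_G(w)$ be its minimum value. The \emph{optimum} $S^*_G(w)$ is the minimizer with the largest value of $\sum_{v\in S}2^v$. In particular, ties between a set and a superset are broken in favor of the superset.

A set $S$ is \emph{admissible} for $(G,w)$ if it contains every vertex of weight zero and every $v\in S$ has at least $w_v$ witnesses. The optimum is admissible. Indeed, adding a vertex of weight zero does not increase the objective, and removing a vertex with fewer than $w_v$ witnesses decreases it.

We say that $(G_2,w_2)$ \emph{inherits} $S$ from $(G_1,w_1)$ if two implications hold. If $S$ is admissible for $(G_1,w_1)$, then it is admissible for $(G_2,w_2)$; and if $S$ is the optimum for $(G_1,w_1)$, then it is the optimum for $(G_2,w_2)$.

\begin{lemma}[Shifting]\label{lem:shift}
Let $G'=G+e$, let $S\subseteq V$, and let $w$ be a weight vector.
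\begin{enumerate}[(a),nosep]
\item Let $w':=w$ if $S$ meets $e$, and $w':=w+\mathbf 1_e$ otherwise. Then $(G',w')$ inherits $S$ from $(G,w)$, and $F_{G',w'}(S)\le F_{G,w}(S)+1$.
\item Let $w':=w$ if $S$ misses $e$. Otherwise let $u:=\min(S\cap e)$, and obtain $w'$ by replacing $w_u$ with $(w_u-1)_+$. Then $(G,w')$ inherits $S$ from $(G',w)$, and $F_{G,w'}(S)\le F_{G',w}(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), no witness is lost, no weight in $S$ changes, and no weight becomes zero. In (b), only $u\in S$ can lose a witness or change weight. It loses at most one witness, and its weight drops by one unless it is already zero. So admissibility is inherited.

Optimality is inherited whenever the new objective minus the old one, as a function of a set $T$, is minimized at $T=S$. This difference is
\[
\begin{array}{ll}
\ind{T\cap e=\emptyset} & \text{in (a), if $S$ meets $e$},\\
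\max\{1,|T\cap e|\} & \text{in (a), if $S$ misses $e$},\\
-\ind{T\cap e=\emptyset} & \text{in (b), if $S$ misses $e$},\\
-\ind{u\in T\text{ or }T\cap e=\emptyset} & \text{in (b), if $S$ meets $e$ and $w_u\ge1$}.
\end{array}
\]
Each is minimized at $S$, with values $0,1,-1,-1$ respectively. In the remaining case of (b), $w_u=0$. Then both optima contain $u$, and the two objectives agree on all sets containing $u$.
\end{proof}

We next define the tilt. Let $k_G:=\min\{\opt(G),k\}$, and let
\[
g_G(x):=D^{-k}e^{-\beta(x-k_G)_+},\qquad
Z_G:=\E_{w\sim P}[g_G(F^*_G(w))],\qquad
\mu_G(w):=\frac{P(w)\,g_G(F^*_G(w))}{Z_G}.
\]
Let $\nu_G$ be the distribution of $S^*_G(w)$ for $w\sim\mu_G$. Our encoder will approximately draw $S\sim\nu_G$ and output $\Order_\beta(G,S)$. The next lemma is the core of the utility analysis.

\begin{lemma}\label{lem:ideal}
If $h:=\opt(G)\le k$, then $Z_G\ge\sigma^hD^{-k}$ and $\E_{S\sim\nu_G}[c(S)]\le(1+5\gamma)h$.
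\end{lemma}

\begin{proof}
We drop the subscript $G$. Under $P$, a fixed minimum hitting set has all weights equal to one with probability $\sigma^h$, and then $F^*(w)\le h=k_G$. This gives the bound on $Z$. Moreover, $\E_\mu[e^{\beta(F^*-h)_+}]=D^{-k}/Z\le\sigma^{-h}$, so Jensen's inequality gives
\begin{equation}\label{eq:Fstar}
\E_\mu[F^*]\le(1+\gamma)h.
\end{equation}
The objective does not pay for the vertices of weight zero. We account for them in two claims. Let $\kappa:=\rho e^{-\beta}$, so that $\kappa\le\min\{\gamma,1/9\}$ by \eqref{eq:params}.

\begin{claim}\label{cl:essential}
If $z$ is essential in $S$, then $\Pr_\mu[S^*=S,\ w_z=0]\le\kappa\cdot\Pr_\mu[S^*=S,\ w_z=1]$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:essential}]
Fix a witness $e$ for $z$. Suppose that $S^*(w)=S$ and $w_z=0$, and let $w':=w+\mathbf 1_e$. A set $T$ that misses $e$ is not the optimum for $w'$, because $w'_z=1$ implies $F_{w'}(T+z)\le F_{w'}(T)$. On sets that meet $e$, the objective increases by at least one, and on $S$ it increases by exactly one. Thus $S^*(w')=S$ and $F^*(w')=F^*(w)+1$.

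The vertices of $e-z$ lie outside $S$, so their weights in $w$ are positive. By \eqref{eq:params},
\[
\frac{\mu(w)}{\mu(w')}\le\frac{p\,e^\beta}{\sigma\rho^{d-1}}=\frac{\rho e^{-2\beta}}{\sigma}\le2D\rho e^{-2\beta}\le\kappa.
\]
The map $w\mapsto w'$ is injective, so summing over $w$ proves the claim.
\end{proof}

\begin{claim}\label{cl:redundant}
If $z$ is redundant in $S$, then $\nu(S)\le2p\cdot\nu(S-z)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:redundant}]
Suppose that $S^*(w)=S$. Admissibility forces $w_z=0$. Obtain $w'$ by changing $w_z$ to any positive integer. Since $z$ is redundant, $F_{w'}(S-z)=F_w(S)$. If $z\in T$, then $F_{w'}(T)>F_w(T)\ge F_w(S)$. If $z\notin T$, then $F_{w'}(T)\ge F_w(T+z)\ge F_w(S)$. When equality holds throughout, $T+z$ minimizes $F_w$, so the tie-breaking rule gives $\sum_{v\in T}2^v\le\sum_{v\in S-z}2^v$.

Hence $S^*(w')=S-z$ and $F^*(w')=F^*(w)$. The vectors $w'$ obtained from $w$ have total mass $\frac{1-p}{p}\mu(w)$, and different $w$ give different $w'$. Thus $\nu(S)\le\frac p{1-p}\nu(S-z)$.
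\end{proof}

Under $\Order_\beta(G,S)$, the decoder selects at most $\miss(S)$ vertices outside $S$. Therefore
\begin{equation}\label{eq:decomp}
c(S)\le\miss(S)+\#\{z\text{ essential in }S\}+\sum_{z\text{ redundant in }S}a(S-z,z).
\end{equation}
Take $S=S^*(w)$ with $w\sim\mu$, and let $\bar c:=\E[c(S)]$. The missed edges and the vertices of $S$ with positive weight number at most $F^*(w)$ in total. Summing Claim~\ref{cl:essential} over $(S,z)$ shows that the expected number of essential vertices of weight zero is at most $\kappa\E_\mu[F^*]$. By Claim~\ref{cl:redundant} and Lemma~\ref{lem:order}(ii), the last term of \eqref{eq:decomp} has expectation at most
\[
2p\sum_T\nu(T)\sum_za(T,z)\le4pD^2\,\bar c\le4\rho e^{-2\beta}\,\bar c\le\kappa\bar c.
\]
Together with \eqref{eq:Fstar}, this gives $\bar c\le(1+\kappa)(1+\gamma)h+\kappa\bar c$. Since $\kappa\le\min\{\gamma,1/9\}$, we conclude that $\bar c\le(1+3\kappa)(1+\gamma)h\le(1+5\gamma)h$.
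\end{proof}

\subsubsection{Sampling in FPT Time}

We cannot afford to test optimality when the objective value is large, and simply discarding such sets would violate privacy. Instead, we treat all admissible sets alike above a threshold $K$. Let
\[
\theta:=\frac{\rho}{3\beta n}\Bigl(\frac\sigma D\Bigr)^k,\qquad K:=k+\lceil\log_D(1/\theta)\rceil.
\]
Neither depends on the edges of $G$. Define
\[
\varphi_G(w,S):=\begin{cases}
g_G(F_{G,w}(S)) & \text{if } S=S^*_G(w),\\
g_G(\max\{F_{G,w}(S),K\}) & \text{if $S$ is admissible and } S\ne S^*_G(w),\\
0&\text{otherwise,}
\end{cases}
\]
and let $W_G(S):=\E_{w\sim P}[\varphi_G(w,S)]$.

\begin{lemma}\label{lem:trial}
There is a trial that runs in time $D^KN^{O(1)}$ and returns each set $S$ with probability exactly $W_G(S)$. Moreover, $W_G(S)\ge Z_G\nu_G(S)$ for all $S$, and $Z_G\le|W_G|\le Z_G+\theta$.
\end{lemma}

\begin{proof}
Draw $w\sim P$, write $F:=F_{G,w}$, and run the following branching procedure. Start with the set of vertices of weight zero, and scan the edges in a fixed order. Whenever the current edge $e$ is disjoint from the current set, draw $i\in\{0,\dots,d\}$ uniformly. If $1\le i\le|e|$, add the $i$th smallest vertex of $e$; otherwise do nothing. A given run with $\ell$ draws has probability $D^{-\ell}$.

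Call a run with final set $S$ \emph{canonical} if each draw, made for an edge $e$, equals the position of $\min(e\cap S)$ in $e$, or equals $0$ when $e\cap S=\emptyset$. Every admissible $S$ is the final set of exactly one canonical run. Indeed, $S$ prescribes all the draws. Following them keeps the current set inside $S$, and every $v\in S$ of positive weight has been added once one of its witnesses has been scanned. Each draw in this run either adds a vertex of positive weight or belongs to a missed edge, so $\ell\le F(S)$. In particular,
\begin{equation}\label{eq:kraft}
\sum_{S\text{ admissible}}D^{-F(S)}\le1.
\end{equation}
Since $k_G\le k$ and $e^\beta\ge D^2$, we also have
\begin{equation}\label{eq:g}
g_G(x)\le D^{-k-2(x-k)_+}\le D^{-x-(x-k)_+}.
\end{equation}

The trial fails unless the run is canonical and its final set $S$ is admissible. In that case, it returns $S$ with probability $D^\ell\varphi_G(w,S)$, which is at most one by \eqref{eq:g}. Given $w$, it thus returns $S$ with probability exactly $\varphi_G(w,S)$.

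The value $k_G$ can be computed by standard branching in time $d^kN^{O(1)}$. If $F(S)\ge K$, then $\varphi_G(w,S)$ does not depend on whether $S$ is the optimum. If $F(S)<K$, the optimum is the final set of a run with fewer than $K$ draws, and we find it by enumerating these runs. This gives the running time.

Finally, the pairs $(w,S)$ with $S=S^*_G(w)$ contribute exactly $Z_G\nu_G(S)$ to $W_G(S)$. Every other admissible $S$ has $\varphi_G(w,S)\le D^{-F(S)-(K-k)}\le\theta D^{-F(S)}$ by \eqref{eq:g}. By \eqref{eq:kraft}, these sets contribute at most $\theta$ in total.
\end{proof}

The full encoder is given in Algorithm~\ref{alg:encoder}.

\begin{algorithm}[H]
\caption{Encoder for $d$-Hitting Set when $\eps\ge20\ln(d+1)$}
\label{alg:encoder}
\begin{algorithmic}[1]
\REQUIRE Hypergraph $G$ with edges of size at most $d$, privacy parameter $\eps$, bound $k$.
\STATE Let $S$ be the result of $\Select_{\theta,1/2}$ applied to the trial of Lemma~\ref{lem:trial}.
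\IF{$S=\bot$}
\RETURN a fixed permutation.
\ENDIF
\RETURN $\Order_\beta(G,S)$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\eps\ge20\ln D$]
We use Algorithm~\ref{alg:encoder}. By \eqref{eq:params}, we have $1/\theta\le6dn\,e^{\eps/d}(2D^2)^k$, and also $D^K\le D^{k+1}/\theta$. The running time follows from Lemmas~\ref{lem:select} and~\ref{lem:trial}.

\textbf{Privacy:} Let $G'=G+e$ and fix $S$. The functions $g_G$ and $g_{G'}$ are non-increasing, drop by a factor of at most $e^\beta$ per unit, and satisfy $g_G\le g_{G'}\le e^\beta g_G$.

The map $w\mapsto w'$ of Lemma~\ref{lem:shift}(a) therefore satisfies $\varphi_{G'}(w',S)\ge e^{-\beta}\varphi_G(w,S)$. It is injective. If $\varphi_G(w,S)>0$, then all weights outside $S$ are positive, so $P(w')\ge\rho^dP(w)\ge pP(w)$. Hence $W_{G'}(S)\ge pe^{-\beta}W_G(S)$.

Similarly, the map of Lemma~\ref{lem:shift}(b) satisfies $\varphi_G(w',S)\ge e^{-\beta}\varphi_{G'}(w,S)$. It changes at most one fixed coordinate $u$. When it is not the identity, we have $\Pr[w'_u=0]\le1=\Pr[w_u=0]/p$, and $\Pr[w'_u=j]=\rho\Pr[w_u=j]$ for $j\ge1$. So for $w\sim P$, the distribution of $w'$ is pointwise at most $P/p$. Hence $W_G(S)\ge pe^{-\beta}W_{G'}(S)$.

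The normalizing constant changes much less. Adding $e$ increases each of $F^*_G(w)$ and $k_G$ by zero or one, so $Z_G$ and $Z_{G'}$ are within a factor of $e^\beta$. By Lemma~\ref{lem:trial}, $\theta+|W_G|$ and $\theta+|W_{G'}|$ are then within a factor of $2e^\beta$. By Lemma~\ref{lem:select}, the probability of each result of Step~1, including $\bot$, changes by a factor of at most
\[
2\cdot\frac{e^\beta}{p}\cdot2e^\beta\le\frac{e^{3\beta}}p=e^{\eps-\beta}.
\]
Composing with Lemma~\ref{lem:order}(i) shows that the encoder is $\eps$-DP.

\textbf{Utility:} We may assume $1\le h:=\opt(G)\le k$. Every permutation has cost at most $n$. By Lemmas~\ref{lem:select}, \ref{lem:trial}, and~\ref{lem:ideal}, the expected cost is at most
\[
\frac{\sum_SW_G(S)c(S)+2\theta n}{Z_G}\le\E_{S\sim\nu_G}[c(S)]+\frac{3\theta n}{Z_G}\le(1+5\gamma)h+\frac\rho\beta\le(1+6\gamma)h.
\]
The theorem now follows from \eqref{eq:gamma}.
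\end{proof}

\subsection{Independent Set on Sparse Graphs}

A graph is \emph{$\Delta$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $\Delta$. In the \emph{subset representation} of \cite{KKM26} for such graphs, the encoder outputs a set $T$ of $k$ vertices. If $n\ge(\Delta+1)k$, the decoder ignores $T$ and greedily finds an independent set of size at least $k$. Otherwise, it removes from $T$ a $2$-approximate vertex cover of $G[T]$.

In this representation, no ratio better than $1-\Omega(e^{-\eps})$ is possible, even for maximum degree one \cite[Section~5.3]{KKM26}. We match this bound for every constant $\Delta$.

\begin{theorem}\label{thm:is}
For every $\eps>0$, Independent Set on $\Delta$-degenerate graphs has an $\eps$-DP scheme in the subset representation with ratio $1-2(\Delta+1)^2e^{-\eps}$ and running time $2^{(\Delta+1)k}n^{O(1)}$.
\end{theorem}

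\begin{proof}
If $n\ge(\Delta+1)k$, output a fixed set. Otherwise, delete each vertex and each edge independently with probability $p:=e^{-\eps}$. Find a maximum independent set $I$ of the remaining graph by brute force, breaking ties by a fixed order on subsets. Truncate or pad $I$ to a set $T$ of size $k$ by a fixed rule.

\textbf{Privacy:} Let $G'=G+e$ and fix $I$. Since $e$ is deleted with probability $p$, we have $\Pr_{G'}[I]\ge p\Pr_G[I]$, with equality if $e\subseteq I$. Otherwise, fix $u\in e\setminus I$. A run on $G'$ that finds $I$ still finds $I$ if $u$ is also deleted, and then $e$ is irrelevant. Thus $\Pr_{G'}[I]\le\Pr_G[I\mid u\text{ is deleted}]\le\Pr_G[I]/p$.

\textbf{Utility:} If $G$ has an independent set of size $k$, then at most $pk$ padding vertices are needed in expectation. These vertices, together with one endpoint of each edge deleted by its own coin, cover $G[T]$. Since $|E|\le\Delta n\le\Delta(\Delta+1)k$, this cover has expected size at most $(\Delta+1)^2pk$. The decoder removes at most twice as many vertices.
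\end{proof}

\section{Representation-Independent Lower Bounds}

In this section, the representation is arbitrary and the encoder's running time is unrestricted.

\subsection{Local Decoders}

A decoder has \emph{radius} $t$ if its decision to select a vertex $v$ depends only on public data, the representation, and the edges that contain a vertex at distance less than $t$ from $v$. The permutation decoder has radius one. We may take the decoder to be deterministic, since its coins can be added to the representation.

\begin{theorem}\label{thm:local}
Let $d\ge2$, $t\ge1$, and $\eps>0$. Every $(\eps,1/4)$-DP scheme for $d$-Hitting Set with a decoder of radius $t$ has ratio at least $1+e^{-\eps/d}/(12dt)$.
\end{theorem}

We start with a packing lemma, which is used again in Section~\ref{sec:perm}. Let $H$ be a hypergraph with distinguished edges $e_1,\dots,e_J$, where $\opt(H-e_j)=h$ for all $j$. Call $H$ \emph{rigid} for a decoder if the following holds for every representation and every hypergraph $H'$ on the other vertices of the input. There is at most one $j$ for which the decoder, run on the disjoint union of $H-e_j$ and $H'$, selects only $h$ vertices of $H$.

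\begin{lemma}\label{lem:packing}
Suppose that $J\ge4e^\eps$ and that every copy of $H$ is rigid for the decoder of an $(\eps,1/4)$-DP scheme. Then for every $M\ge1$, there is an input with optimum $k=Mh$ on which the decoded solution has expected size at least $(1+\frac1{2h})k$.
\end{lemma}

\begin{proof}
Take $M$ disjoint copies of $H$, and independently remove a uniformly random distinguished edge from each. Fix one copy and condition on the others. Let $\mathcal S_j$ be the set of representations for which this copy is solved optimally when its missing edge is $e_j$. These sets are disjoint by rigidity. Let $G_0$ be the input in which this copy has no missing edge. The copy is solved optimally with probability
\[
\frac1J\sum_j\Pr[\cE(G_0-e_j;k)\in\mathcal S_j]\le\frac{e^\eps}J\sum_j\Pr[\cE(G_0;k)\in\mathcal S_j]+\frac14\le\frac12.
\]
The expected total size is therefore at least $M(h+1/2)$, and some input attains this bound.
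\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $q:=\lceil2e^{\eps/d}\rceil$. For each $i\in[d]$ and $a\in[q]$, the hypergraph $H$ has a path $x_{i,a,1},\dots,x_{i,a,2t},u_{i,a}$. For each $i$, add a clique on $\{x_{i,a,1}\}_{a\in[q]}$ and a clique on $\{u_{i,a}\}_{a\in[q]}$. All edges so far have size two. Finally, add a distinguished edge $e_{\mathbf a}:=\{u_{1,a_1},\dots,u_{d,a_d}\}$ for every $\mathbf a\in[q]^d$. There are $q^d\ge4e^\eps$ of these.

Let $I$ be the complement of a hitting set of $H-e_{\mathbf a}$. It has at most one vertex from each pair $\{x_{i,a,2j-1},x_{i,a,2j}\}$, and at most one vertex $u_{i,a}$ for each $i$. So $|I|\le dqt+d$. Equality is attained by taking $e_{\mathbf a}$, the odd-indexed $x$-vertices on the paths $(i,a_i)$, and the even-indexed $x$-vertices on all other paths. Hence $h=dq(t+1)-d\le6dt\,e^{\eps/d}$.

Suppose that $|I|=dqt+d$. Then $I$ has one $u$-vertex for each $i$. These do not form an edge, so they form $e_{\mathbf a}$. Also, $I$ has exactly one vertex from each pair. Following the path $(i,a_i)$ backward from $u_{i,a_i}$ shows that $x_{i,a_i,1}\in I$, and so $x_{i,a,1}\notin I$ for $a\ne a_i$.

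Thus, in an optimal solution, the decisions at the vertices $x_{i,a,1}$ determine $\mathbf a$. But the decoder sees no distinguished edge from these vertices, so for a fixed representation its decisions there do not depend on $\mathbf a$. Hence $H$ is rigid, and Lemma~\ref{lem:packing} applies.
\end{proof}

\subsection{Polynomial-Time Decoders}\label{sec:comp}

As in \cite{KKM26}, the representation here is a bit string whose length is at most the running time of the decoder. The next theorem covers every constant $\eps$.

\begin{theorem}\label{thm:comp}
Assume SH with Advice, and let $0<\alpha<\eta<1$ be constants. Consider a scheme for Vertex Cover that has a polynomial-time decoder and is $(\log n)^\alpha$-DP on $n$-vertex graphs for all large $n$. It cannot have ratio $1+2^{-(\log n)^\eta}$ for all large $n$. Nor can it, given $k=\opt(G)$, return an optimal cover with probability at least $1/2$ on every $G$.
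\end{theorem}

\begin{proof}
Suppose that $(\cE,\cD)$ has one of the two guarantees. Let $L$ be large, and let $Y\subseteq\{0,1\}^L$ be the set of encodings of satisfiable 3-CNF formulas. By the Cook--Levin theorem, we can construct a 3-CNF formula $\Psi(y,x)$ with $s=L^{O(1)}$ clauses such that $y\in Y$ if and only if $\Psi(y,\cdot)$ is satisfiable. Split the variables $y$ into $r:=\lceil L/b\rceil$ blocks of size at most $b:=\lfloor L^{\eta/2}/2\rfloor$.

We build a graph $H_0$ in the manner of \cite{FGLSS96}. Each clause has a vertex for each satisfying assignment to its variables, and each block has a vertex for each assignment to its variables. Two such vertices are adjacent if their assignments conflict. For each block $i$, add a vertex $z_i$ adjacent to all vertices of that block. The number of vertices is $n_0\le7s+r(2^b+1)$.

For $y\in\{0,1\}^L$, obtain $H_y$ by removing $r$ edges from $H_0$: for each $i$, the edge from $z_i$ to the vertex of block $i$ that agrees with $y$. The clauses, the blocks, and the singletons $\{z_i\}$ partition $H_y$ into $s+2r$ cliques. An independent set that meets all of them exists if and only if $\Psi(y,\cdot)$ is satisfiable. So $\opt(H_y)\ge h:=n_0-s-2r$, with equality if and only if $y\in Y$.

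We run the scheme on disjoint unions of $M:=2^{\lceil\sqrt L\rceil}$ such graphs, with $n=Mn_0$ and $k=Mh$. For large $L$ we have $\sqrt L\le\log n\le2\sqrt L$. Writing $\eps:=(\log n)^\alpha$, we get
\begin{equation}\label{eq:comp}
2^{-(\log n)^\eta}\cdot h\le\tfrac12,\qquad \eps r=O\bigl(L^{1-(\eta-\alpha)/2}\bigr).
\end{equation}
A \emph{hint} consists of a position $j\in[M]$, graphs for the other $M-1$ positions, a representation, and coins for the decoder. It has length $n^{O(1)}$. It \emph{solves} $y$ if, with $H_y$ in position $j$, the decoder's output restricted to that position is a vertex cover of $H_y$ of size $h$. This can be checked in time $n^{O(1)}$, and it never happens for $y\notin Y$.

\begin{claim}\label{cl:hint}
For every non-empty $Y'\subseteq Y$, some hint solves at least an $e^{-\eps r}/2$ fraction of $Y'$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:hint}]
Draw $y^1,\dots,y^M$ independently and uniformly from $Y'$, and put $H_{y^j}$ in position $j$. The optimum is $k$. Under either guarantee, at most $M/2$ positions are solved suboptimally in expectation; for the first guarantee this uses \eqref{eq:comp}. So we can fix a position $j$ and the graphs in the other positions such that position $j$ is solved optimally with probability at least $1/2$, over $y^j$ and the coins.

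Now give the encoder $H_0$ in position $j$, while the decoder still receives $H_{y^j}$. By group privacy, the success probability is at least $e^{-\eps r}/2$. The representation and the decoder's coins are now independent of $y^j$, so we can fix them as well.
\end{proof}

Apply Claim~\ref{cl:hint} repeatedly to the set of unsolved elements of $Y$. Since $|Y|\le2^L$, none is left after $\lceil2Le^{\eps r}\rceil$ hints. With these hints as advice, we accept $y$ if and only if one of them solves it. By \eqref{eq:comp}, the time and the advice length are $e^{\eps r}n^{O(1)}=2^{O(L^{1-(\eta-\alpha)/2})}$. This contradicts Assumption~\ref{as:sh}.
\end{proof}

\section{Representation-Dependent Lower Bounds}\label{sec:perm}

For permutations, we match Theorem~\ref{thm:main} over the whole range of $d$ and $\eps$.

\begin{theorem}\label{thm:perm-lb}
There is an absolute constant $c>0$ such that, for all $d\ge2$ and $\eps>0$, every $\eps$-DP scheme for $d$-Hitting Set in the permutation representation has ratio at least $1+c\cdot\Phi(d,\eps)$. This holds regardless of running time, and for arbitrarily large values of $k=\opt(G)$.
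\end{theorem}

\begin{proof}
Write $\Phi:=\Phi(d,\eps)$. We use two families of instances.

\begin{claim}\label{cl:clique}
The ratio is at least $1+\Omega(\min\{1,\Phi\})$, even under $(\eps,1/4)$-DP.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:clique}]
Let $H$ be the complete $d$-uniform hypergraph on $d+h$ vertices, with all $J=\binom{d+h}{d}$ edges distinguished. The unique minimum hitting set of $H-e$ is the complement of $e$, which has size $h$.

Suppose that $e$ does not consist of the last $d$ vertices of $H$ in $\pi$. Then some vertex $v\notin e$ of $H$ comes after the first vertex $u$ of $e$. Replacing a vertex of $e-u$ by $v$ gives an edge of $H-e$ that selects $u$, so the solution is not optimal. Hence $H$ is rigid. By Lemma~\ref{lem:packing}, it suffices to find $h=O(\max\{1,1/\Phi\})$ with $J\ge4e^\eps$.
\begin{itemize}[nosep]
\item If $\eps\le1$, take $h=4$. Then $J\ge15>4e$.
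\item If $\eps>\max\{1,d/100\}$, take $h=\lceil2de^{\eps/d}\rceil$. Then $J\ge(h/d)^d\ge4e^\eps$. In this range $\Phi=O(e^{-\eps/d}/d)$, as required.
\item If $1<\eps\le d/100$, let $s:=\ln(2d/\eps)\ge5$ and $x:=2.5\eps/s=2.5/\Phi$, and take $h=\lceil x\rceil$. Then $d/x=se^s/5\ge e^s$. Since $(1+d/x)^x$ increases with $x$, we get $J\ge(1+d/h)^h\ge(1+d/x)^x\ge e^{2.5\eps}\ge4e^\eps$.\qedhere
\end{itemize}
\end{proof}

The second family gives a bound analogous to those of \cite{GLMRT10} for vertex cover and set cover.

\begin{claim}\label{cl:sunflower}
The ratio is at least $r/26$, where $r:=\lfloor(\ln d)/(4\eps)\rfloor$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:sunflower}]
Assume $r\ge1$. Take $k$ disjoint sets of $1+r(d-1)$ vertices. On each set, independently choose a uniformly random sunflower: $r$ edges of size $d$ that share one center and are otherwise disjoint. The optimum is $k$.

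Fix one set and condition on the other sunflowers. Let $X$ be the number of its edges that select the center. For a fixed permutation, each edge does so with probability $1/d$, because the center is uniform within the edge. By Markov's inequality, $\Pr[X\ge3r/4]\le4/(3d)\le d^{-1/2}$.

The same bound holds when the permutation comes from running the encoder without these $r$ edges. By group privacy, on the true input this probability is at most $e^{\eps r}d^{-1/2}\le d^{-1/4}\le2^{-1/4}$. The decoder selects at least $r-X$ vertices of the set, so the set contributes at least $(1-2^{-1/4})r/4\ge r/26$ in expectation. Summing over the $k$ sets and averaging over the input proves the claim.
\end{proof}

If $\Phi\le1000$, the theorem follows from Claim~\ref{cl:clique}. Otherwise, we use $\Phi\le2(\ln d)/\eps$, which holds in all three ranges. It gives $r\ge\lfloor\Phi/8\rfloor\ge\Phi/9$. By Claim~\ref{cl:sunflower}, the ratio is then at least $\Phi/234\ge1+\Phi/1000$.
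\end{proof}

\section{Conclusion and Open Questions}

We showed that the optimal ratio for private $d$-Hitting Set in the permutation representation is $1+\Theta(\Phi(d,\eps))$, and that FPT time suffices to attain it. For $\eps\ge d$, the same tradeoff is optimal for every representation with a decoder of constant radius. Several questions remain.
\begin{enumerate}[nosep]
\item \textbf{General Decoders.} Is $1+\Theta(e^{-\eps/2})$ optimal for Vertex Cover among all schemes with polynomial-time decoders, for $\eps\ge1$? Theorem~\ref{thm:comp} gives only a gap that tends to zero with $n$. We do not know how to derive a constant gap from SH with Advice, even for small $\eps$.
\item \textbf{Other Problems.} Theorem~\ref{thm:is} settles Independent Set in the subset representation. We have not closed the corresponding gaps in \cite{KKM26} for other hereditary properties or for $H$-Packing.
\item \textbf{Approximate-DP.} By Claim~\ref{cl:clique}, allowing $\delta\le1/4$ does not improve the tradeoff for permutations when $\Phi(d,\eps)=O(1)$. What is the optimal joint dependence on $d$, $\eps$, and $\delta$ in the remaining range?
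\end{enumerate}

\end{document}
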